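\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\head}[1]{\medskip\noindent$\bullet$ {\bf #1:}}

\begin{document}

\title{\bf Flavour physics of the RS model without tree-level meson mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Randall-Sundrum (RS) model with bulk matter, the fermion locations that generate the mass hierarchies also induce meson mixing through Kaluza-Klein (KK) gluon exchange. Alignment removes this effect from the $K$ and $B$ systems, but existing models with non-universal quark doublets retain it in the $D$ system. We show that the KK levels can cancel this last amplitude among themselves. We construct realizations with a composite top doublet and nearly elementary light doublets in which (1) all fermion masses, mixing angles and CP phases are reproduced by Yukawa matrices whose singular values lie within a factor of two of a common value, (2) down-type quarks and charged leptons have no tree-level flavour changing neutral currents, and (3) every dimension-six operator for $K$, $B_d$, $B_s$ and $D$ mixing vanishes at tree level, for any KK mass. The cancellation holds when the three doublet profiles form a triangle similar to a CKM unitarity triangle. It fixes two parameters, a bulk mass and one brane kinetic term of order one or less. We prove that it is the only alternative to universal doublets. Without the brane term the CP-violating part can still be cancelled, and the remainder is acceptable for a KK mass of 1 TeV.
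\end{abstract}

\noindent PACS numbers: 11.10.Kk, 12.15.Ff, 12.15.Mm

\section{Introduction}
\label{intro}

The warped geometry of Randall and Sundrum (RS) \cite{RS} accounts for the ratio of the electroweak and Planck scales. With the Standard Model (SM) fermions in the bulk, it also turns parameters of order one into hierarchical fermion masses \cite{bulk}. However, fermions at different locations couple differently to the Kaluza-Klein (KK) gauge bosons. Flavour Changing Neutral Currents (FCNC) then appear at tree level, and they bound the mass $m_{KK}$ of the first KK gluon from below.

Moreau and Silva-Marcos \cite{MS} gave three quark and three lepton parameter sets which fit the masses and mixing angles, and for which KK gauge boson exchange satisfied the FCNC limits of 2006 at $m_{KK}=1\TeV$. Their Yukawa couplings are real, so there is no CP violation. Their three quark doublets share one location, so the light doublets are as composite as the top doublet.

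CP violation later proved decisive. For anarchic complex Yukawa couplings, $\epsilon_K$ typically requires $m_{KK}\gtrsim20\TeV$ \cite{CFW1,Glioti}, although tuned points were found at 3 TeV \cite{Blanke}. The dangerous left-right operator can be suppressed by a symmetry of the down singlets \cite{Santiago} or by a larger colour group \cite{BMN}, and an additional brane can move flavour to a higher scale \cite{ADHS}. For the operators built from doublets alone, two kinds of protection have been used.

The first is universality of the doublets \cite{GIM5,CFR,RW}, which ties the light quarks to the top. The second is alignment with the down sector \cite{FPR,CFW2,shining}. A recent example, with degenerate light doublets, is the model with a 5.5 TeV KK gluon in \cite{RR}. Alignment leaves a contribution to $D^0-\bar D^0$ mixing, because one coupling matrix cannot be aligned with both quark sectors. This is the origin of the bounds in \cite{BGNP,GGNP}, derived for a single coupling matrix and barring strong cancellations.

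In this article we show that non-universal doublets need not produce any tree-level meson mixing at dimension six. More precisely:
{\it (i)} we find all doublet configurations for which the left-handed $K$, $B_d$, $B_s$ and $D$ amplitudes of the full KK tower vanish together, with no assumption on the Yukawa matrices;
{\it (ii)} we construct non-universal realizations in which the amplitudes of all chiralities vanish, for every top doublet location $-1/2\le c_3\le1/2$, with the observed masses, mixings and CP phases;
{\it (iii)} we show that a brane kinetic term is needed for this, and that the CP-violating part of the amplitude can be cancelled without one.
To our knowledge these three results are new. They concern tree-level flavour physics and do not relax the electroweak or direct search limits.

The idea of cancelling mixing amplitudes between vector bosons whose couplings differ in phase was proposed by Buras for a pair of $Z'$ bosons \cite{tandem}. There the flavour changing couplings are introduced for that purpose. Here all levels couple diagonally in the same basis, their couplings follow from the geometry, and the only phase is that of the CKM matrix. Cancellations between operators of different chirality are also known \cite{BS}. Those depend on hadronic matrix elements, whereas here each Wilson coefficient vanishes separately.

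Section \ref{Hmass} gives the set-up and the fermion masses in closed form. Section \ref{FCNC} contains the three results and their proofs. Sections \ref{other} and \ref{NR} discuss other constraints and non-renormalizable operators, and Section \ref{conclu} concludes. The appendices collect the input data and an explicit point.

\section{Generation of mass hierarchies}
\label{Hmass}

\subsection{The RS set-up}

The metric is $ds^2=e^{-2k|y|}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ with $|y|\le\pi R_c$. We take $kR_c=10.11$ as in \cite{MS}, and define
\begin{equation}
L=\pi kR_c=31.76,\qquad w=e^{-L},\qquad t=e^{k|y|-L}\in[w,1],\qquad M=kw=m_{KK}/2.45 .
\end{equation}
Gauge fields and fermions live in the bulk. The Higgs field, with $v=174$ GeV, lives on the TeV-brane at $t=1$ and couples to the chiralities that have zero modes. Neutrinos are Dirac particles. Unless stated otherwise we work at tree level and at leading order in $v^2/M^2$.

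A fermion has a bulk mass $ck$. It may also have a flavour-diagonal kinetic term on the TeV-brane \cite{BKT}, equal to that of a slice of bulk of thickness $r/k$, with $r\ge0$. Its zero mode is then distributed with probability
\begin{equation}
d\mu=f^2\left[t^{-2c}+r\,\delta(t-1)\right]dt ,
\end{equation}
where the delta function has unit weight. The constant $f$ is the value of the wave function on the TeV-brane. We put $a=1-2c$ and
\begin{equation}
p_a(t)=\frac{1-t^a}{a},\qquad \varphi(a)=\frac{a}{1-w^a},\qquad \hat P_a=\varphi(a)\,p_a .
\end{equation}
We call {\it profile} the probability $P(t)$ of finding the fermion in $[t,1]$:
\begin{equation}
P=f^2(p_a+r)=(1-q)\hat P_a+q,\qquad q=rf^2,\qquad f^2=(1-q)\varphi(a).
\label{profile}
\end{equation}
At fixed $a$, each $q\in[0,1)$ corresponds to exactly one $r\ge0$.

For $r=0$, the variable $\tau=-\ln t$ has density $\varphi(a)e^{-a\tau}$ on $[0,L]$, and its mean is $d\ln\varphi/da$. Hence $\varphi$ increases from $0$ to $\infty$, with $\varphi(0)=1/L$, $\varphi(a)>a$ and
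\begin{equation}
d\ln\varphi/da\ge L/2\qquad\mbox{for } a\le0 .
\label{slope}
\end{equation}
At fixed $t$, $p_a$ decreases with $a$. The function $\hat P_a\in[0,1]$ increases with $a$, since
\begin{equation}
T_a\equiv\partial_a\hat P_a=\varphi(a)^2\int_0^\tau d\tau_1\int_\tau^L d\tau_2\,(\tau_2-\tau_1)\,e^{-a(\tau_1+\tau_2)}\ \ge0 .
\label{tangent}
\end{equation}

We use the bilinear form $\ip{F}{G}=\int_w^1FG\,t\,dt$, {\it without} complex conjugation. On real functions it defines a norm and angles. For $a,b\ge-1/2$,
\begin{equation}
\ip{1}{1}=\frac12,\qquad \ip{1}{p_a}=\frac1{2(2+a)},\qquad
\ip{p_a}{p_b}=\frac{4+a+b}{2(2+a)(2+b)(2+a+b)} .
\label{integrals}
\end{equation}
We have dropped terms of order $w\simeq10^{-14}$, far below the margins of the inequalities derived later. If $\Pi$ is the projector orthogonal to the constants, it follows that
\begin{equation}
\|p_a\|^2=\frac1{2(1+a)(2+a)},\qquad \cos^2\angle(1,p_a)=\frac{1+a}{2+a},\qquad
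\|\Pi p_a\|=\frac{\|p_a\|}{\sqrt{2+a}} .
\label{norms}
\end{equation}

\subsection{SM fermion masses and mixings}
\label{values}

From now on $c_i,a_i,f_i,P_i$ with $i=1,2,3$ refer to the quark doublets. In our realizations only the first doublet may have a brane term.

\head{Mass matrices}
The up-quark mass matrix is ${\cal M}^u_{i\alpha}=vf_iY^u_{i\alpha}f_{u_\alpha}$, and similarly for the other fermions. Let $V=U_L^{u\dagger}U_L^d$ be the CKM matrix and $Y_*>0$ a common Yukawa scale. For any doublet profiles, choose
\begin{equation}
Y^d=Y_*{\bf 1},\qquad f_{d_i}=\frac{m_{d_i}}{vY_*f_i},\qquad
Y^u_{i\alpha}=\frac{Y_*V^*_{\alpha i}}{f_iN_\alpha},\qquad f_{u_\alpha}=\frac{m_{u_\alpha}N_\alpha}{vY_*},
\label{quarks}
\end{equation}
where $N_\alpha^2=\sum_i|V_{\alpha i}|^2/f_i^2$. For the leptons, take a common doublet value $f_L$ and
\begin{equation}
Y^l=Y_*{\bf 1},\qquad Y^\nu=Y_*U_{MNS},\qquad f_{l_i}=\frac{m_{l_i}}{vY_*f_L},\qquad f_{\nu_i}=\frac{m_{\nu_i}}{vY_*f_L}.
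\label{leptons}
\end{equation}
Each singlet bulk mass is then the unique solution of $\varphi(1-2c)=f^2$. Substitution gives
\begin{equation}
{\cal M}^d={\rm diag}(m_{d_i}),\quad {\cal M}^u=V^\dagger{\rm diag}(m_{u_\alpha}),\quad
{\cal M}^l={\rm diag}(m_{l_i}),\quad {\cal M}^\nu=U_{MNS}\,{\rm diag}(m_{\nu_i}).
\label{masses}
\end{equation}
Any non-zero masses and any mixing matrices, phases included, are thus reproduced. This is a down-aligned structure in the sense of \cite{FPR,CFW2,shining}, in which all right-handed rotations are also trivial.

\head{Absence of Yukawa hierarchies}
The matrices $Y^d$, $Y^l$ and $Y^\nu$ are $Y_*$ times a unitary matrix. To treat $Y^u$, suppose that $V$ lies in the range (\ref{box}) and that
\begin{equation}
0.05\le f_2/f_3\le0.12,\qquad 1/2.05\le f_1^2/f_2^2\le2.05 .
\label{window}
\end{equation}
Then all singular values of $Y^u$ lie between $0.51\,Y_*$ and $1.42\,Y_*$.

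Indeed, $G=Y^{u\dagger}Y^u/Y_*^2$ has trace 3, and $1/\det G=(f_1^2N_u^2)(f_2^2N_c^2)(f_3^2N_t^2)$. Of the first two factors, the one containing the smaller $f_i$ is at most 1. The other is at most $1+1.05\times0.23^2<1.056$. The third is at most $1+(0.044^2+2.05\times0.01^2)/0.05^2<1.857$. Thus $\det G>1/2$. Any eigenvalue $g\in(0,3)$ obeys $\det G\le g(3-g)^2/4$, so that $(g-2)(g^2-4g+1)>0$. This gives $2-\sqrt3<g<2$, as claimed.

The mass hierarchies therefore come from the geometry. Our criterion differs from that of \cite{MS}, where all Yukawa {\it entries} have moduli within $10\%$ of a common value. Our matrices have zero or small entries and do not meet that condition. Conversely, that condition allows hierarchies inside the matrices: the up matrix of point A in \cite{MS} sends $(0.9,-1,0)$ to $(0,-0.01,0)$, and its singular values span a factor of at least 400.

\section{FCNC constraints}
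\label{FCNC}

\subsection{FCNC origin}
\label{origin}

The gauge modes $\chi_n(t)$, with masses $m_n=x_nM$, satisfy
\begin{equation}
-t\,(\chi_n'/t)'=x_n^2\chi_n,\qquad \chi_n'(w)=\chi_n'(1)=0,\qquad \int_w^1\chi_n\chi_m\,\frac{dt}{t}=L\,\delta_{nm}.
\end{equation}
Consider three fermions of the same charge and chirality, rotated to the mass basis by a unitary matrix $U$. In units of the SM gauge coupling, level $n$ couples the flavours $\alpha\ne\beta$ with strength
\begin{equation}
X^{(n)}_{\alpha\beta}=\sum_i\xi_i\int\chi_n\,d\mu_i,\qquad \xi_i=U^*_{i\alpha}U_{i\beta},\qquad \sum_i\xi_i=0 .
\end{equation}
The $\xi_i$ are the sides of a unitarity triangle of $U$. We define $P_{\alpha\beta}=\sum_i\xi_iP_i$.

The sum over the tower is known in closed form \cite{Casa}. We need it in the following guise. Integration by parts shows that the functions $e_n=\chi_n'/(t\,x_n\sqrt L)$, $n\ge1$, are orthonormal. They are also complete. For if $F$ is orthogonal to all of them and $H'=tF$, then $\int H\chi_n\,dt/t=0$ for all $n\ge1$, so $H$ is constant and $F=0$. Since $\int\chi_n\,d\mu_i=\chi_n(w)+\int\chi_n'P_i\,dt$, we have $X^{(n)}_{\alpha\beta}=x_n\sqrt L\,\ip{e_n}{P_{\alpha\beta}}$. For chiralities $h,h'$, Parseval's identity then gives
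\begin{equation}
\sum_{n\ge1}\frac{X^{(n)h}_{\alpha\beta}X^{(n)h'}_{\alpha\beta}}{m_n^2}=\frac L{M^2}\,\ip{P^h_{\alpha\beta}}{P^{h'}_{\alpha\beta}} .
\label{sumrule}
\end{equation}
With the usual colour factors \cite{CFW1}, the KK gluons generate the $\Delta F=2$ coefficients
\begin{equation}
C_1=\frac{g_s^2L}{6M^2}\ip{P^L_{\alpha\beta}}{P^L_{\alpha\beta}},\quad
\tilde C_1=\frac{g_s^2L}{6M^2}\ip{P^R_{\alpha\beta}}{P^R_{\alpha\beta}},\quad
C_4=-3C_5=-\frac{g_s^2L}{M^2}\ip{P^L_{\alpha\beta}}{P^R_{\alpha\beta}} .
\label{Wilson}
\end{equation}
Here $C_1$ multiplies $(\bar q_{L\alpha}\gamma_\mu q_{L\beta})^2$, $\tilde C_1$ multiplies its right-handed partner, and $C_{4,5}$ multiply the left-right operators.

The electroweak towers give the same three forms with other constant factors. This includes custodial gauge fields with family-universal charges, since the derivation also holds with the boundary condition $\chi_n(w)=0$. Exchange of the $Z^0$ or the Higgs boson needs two flavour changing vertices of order $v^2/M^2$ and starts at dimension eight. All dimension-six amplitudes therefore vanish when the forms in (\ref{Wilson}) do.

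\subsection{Vanishing meson mixing with low KK masses}
\label{small}

The form $\ip{P}{P}$ is a sum of squares of complex numbers, so it can vanish for $P\neq0$. Define
\begin{equation}
A=P_1-P_2,\qquad B=P_3-P_2,\qquad \lambda_i=V_{ui}V_{ci}^*,\qquad z=-\lambda_b/\lambda_d=\eta\,e^{-i\gamma},
\end{equation}
where $\gamma\simeq66^\circ$ is the usual CKM angle and $\eta\simeq7\times10^{-4}$. For $U_L^d={\bf 1}$ we have $P^L_{uc}=\lambda_d(A-zB)$. Using $z^2=2z\eta\cos\gamma-\eta^2$, we obtain
\begin{equation}
C_1^D=\frac{g_s^2L}{6M^2}\,\lambda_d^2\Big[\big(\|A\|^2-\eta^2\|B\|^2\big)-2z\big(\ip{A}{B}-\eta\cos\gamma\,\|B\|^2\big)\Big].
\label{CD}
\end{equation}
Since $z$ is not real, this vanishes if and only if
\begin{align}
\ip{A}{B}&=\eta\cos\gamma\,\|B\|^2, \label{condI}\\
\|A\|&=\eta\,\|B\| . \label{condII}
\end{align}
For $B\ne0$ these conditions say that the triangle with vertices $P_1,P_2,P_3$ is similar to the unitarity triangle $\lambda_d+\lambda_s+\lambda_b=0$, with the angle $\gamma$ at $P_2$. Condition (\ref{condI}) alone makes $C_1^D/\lambda_d^2$ real, that is, it removes the CP-violating part.

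The following three results hold for every $V$ in the range (\ref{box}).

\head{Result 1 (all solutions)}
{\it For arbitrary profiles and Yukawa matrices, $C_1$ vanishes in all four systems $K$, $B_d$, $B_s$, $D$ if and only if either (a) $P_1=P_2=P_3$, or (b) $U_L^d$ is diagonal after a relabelling of the doublets, and (\ref{condI}), (\ref{condII}) hold.}

\medskip\noindent{\it Proof.} Sufficiency follows from (\ref{Wilson}) and (\ref{CD}). Conversely, let the four coefficients vanish, with profiles that are not all equal. Write $U=U_L^d$, so that $U_L^u=UV^\dagger$.

Suppose first that the profiles are collinear, $P_i=P_0+\ell_iE$, with $\ell_i$ and $E\ne0$ real. Each amplitude is then proportional to the square of an off-diagonal element of one Hermitian matrix. The three down-type conditions make $U^\dagger{\rm diag}(\ell_i)U$ diagonal, with entries $\ell_i'$ that are a permutation of the $\ell_i$. The $D$ condition reads $\ell_1'-\ell_2'=z(\ell_3'-\ell_2')$. As $z$ is not real, all $\ell_i$ are equal, a contradiction.

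Hence $A$ and $B$ are non-zero and make an angle $\theta\in(0,\pi)$. For any pair of flavours,
\begin{equation}
\ip{P_{\alpha\beta}}{P_{\alpha\beta}}=\big(\xi_1\|A\|+\xi_3\|B\|e^{i\theta}\big)\big(\xi_1\|A\|+\xi_3\|B\|e^{-i\theta}\big).
\end{equation}
If this vanishes, then either $\xi=0$, or the $\xi_i$ form a triangle of non-zero area with
\begin{equation}
|\xi_1|:|\xi_2|:|\xi_3|=\|B\|:\|A-B\|:\|A\| .
\label{similar}
\end{equation}
All unitarity triangles of a $3\times3$ unitary matrix have the same area \cite{JS}. If this area is zero for $U$, then $\xi=0$ for all three down-type pairs. Each row of $U$ then has a single non-zero entry, and we are in case (b).

It remains to exclude a non-zero area. In that case (\ref{similar}) and the equality of areas give $|U_{id}U_{is}|=|U_{id}U_{ib}|=|U_{is}U_{ib}|\ne0$ for each $i$. Thus every $|U_{i\alpha}|^2=1/3$, and the profile triangle is equilateral. The vector $\xi$ of the pair $uc$ must therefore be a multiple, possibly zero, of $(1,\omega,\omega^2)$ or $(1,\omega^2,\omega)$, where $\omega=e^{2\pi i/3}$. With $\Omega=U^\dagger{\rm diag}(1,\omega,\omega^2)U$, this implies
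\begin{equation}
(V\Omega V^\dagger)_{uc}=0\qquad\mbox{or}\qquad(V\Omega^\dagger V^\dagger)_{uc}=0 .
\label{cyclic}
\end{equation}
The matrix $\Omega$ is unitary with zero diagonal. Orthogonality of its columns leaves one non-zero entry in each row, so it is a cyclic permutation up to phases. The two expressions in (\ref{cyclic}) are therefore sums of three terms, with moduli
\[
\{|V_{ud}V_{cs}|,\ |V_{us}V_{cb}|,\ |V_{ub}V_{cd}|\}\qquad\mbox{and}\qquad
\{|V_{us}V_{cd}|,\ |V_{ud}V_{cb}|,\ |V_{ub}V_{cs}|\}.
\]
In each set the first modulus exceeds the sum of the other two. This is evident for the first set, and for the second it follows from $0.22^2>0.044+0.004$. Neither sum can vanish. $\Box$

\medskip
A single KK level is equivalent to the collinear case. The non-universal solution is therefore invisible when the tower is truncated to its first level. We now show that the RS geometry can realize it.

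\head{Result 2 (existence)}
{\it Let $-1/2\le c_3\le1/2$, and choose $c_2$ so that $0.05\le f_2/f_3\le0.12$, with no brane term for these two doublets. Then there exist $c_1\in(c_2,c_2+0.022)$ and a brane term $0<r<1.6$ for the first doublet such that (\ref{window}), (\ref{condI}) and (\ref{condII}) hold. With the couplings (\ref{quarks}), every tree-level dimension-six operator for $K$, $B_d$, $B_s$ and $D$ mixing vanishes, for every $m_{KK}$.}

\medskip\noindent{\it Proof.} By (\ref{masses}), all $P^R_{\alpha\beta}$ and all down-type $P^L_{\alpha\beta}$ vanish. Only $C_1^D$ has to be cancelled.

{\it Step 1: sizes.} We have $0\le a_3\le2$, hence $7.8\times10^{-5}<f_2^2<0.029<1/L$. Define $a_*$ by $\varphi(a_*)=f_2^2/2$. From $\varphi(-0.3)=2.2\times10^{-5}$ and (\ref{slope}),
\begin{equation}
-0.3<a_*<a_2<0,\qquad a_2-a_*\le(2\ln2)/L<0.044 .
\end{equation}
Eq.~(\ref{norms}) gives $\|p_{a_2}\|<0.649$ and $1<\|p_{a_2}\|/\|p_{a_3}\|<3.2$. Since also $0\le B\le P_3$ and $\eta\le8\times10^{-4}$,
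\begin{equation}
0.0025<\|P_2\|/\|P_3\|<0.047,\qquad \eta\|B\|<0.32\,\|P_2\| .
\label{sizes}
\end{equation}

{\it Step 2: the first condition.} For $a\in[a_*,a_2]$ take $P_1=(1-q)\hat P_a+q$. Condition (\ref{condI}) is linear in $q$, with solution
\begin{equation}
q(a)=\frac{\eta\cos\gamma\,\|B\|^2+\ip{P_2-\hat P_a}{B}}{\ip{1-\hat P_a}{B}} .
\end{equation}
This function is continuous. It is positive because $\hat P_a\le P_2$. It is less than 1 because $B\le1-P_2$, which gives $\eta\cos\gamma\,\|B\|^2<\ip{1-P_2}{B}$. We set $q=q(a)$ and compare $\|A\|$ with $\eta\|B\|$ at the two ends of the interval.

{\it Step 3: the end $a=a_2$.} Here $A=q(1-P_2)$. By (\ref{norms}), the angle between $1$ and $P_3$ is at most $45^\circ$. By (\ref{sizes}) and $\|P_3\|\le\|1\|$, subtracting $P_2$ turns each of these two vectors by less than $\arcsin0.047<3^\circ$. The angle $\theta$ between $A$ and $B$ is thus below $51^\circ<\gamma$. Condition (\ref{condI}) reads $\|A\|\cos\theta=\eta\|B\|\cos\gamma$, so $\|A\|<\eta\|B\|$.

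{\it Step 4: the end $a=a_*$.} For $a>-0.3$,
\[
\Big|\frac{d}{da}\ln\|\Pi p_a\|\Big|=\frac1{2(1+a)}+\frac1{2+a}<1.31 .
\]
Hence $\|\Pi\hat P_{a_*}\|\le\frac12e^{1.31\times0.044}\,\|\Pi P_2\|<0.53\,\|\Pi P_2\|$. The projector $\Pi$ removes the constant $q$, so
\begin{equation}
\|A\|\ge\|\Pi A\|\ge0.47\,\|\Pi P_2\|\ge\frac{0.47}{\sqrt2}\,\|P_2\|>0.33\,\|P_2\|>\eta\|B\| .
\end{equation}
By continuity, (\ref{condII}) holds at some $a_1\in(a_*,a_2)$.

{\it Step 5: the brane term.} At this point $q(1-\hat P_{a_1})=A+(P_2-\hat P_{a_1})$. Since $\varphi(a_1)\ge f_2^2/2$ and $p_{a_1}\ge p_{a_2}$, we have $0\le P_2-\hat P_{a_1}\le P_2/2$. Moreover $\|P_2\|<0.649f_2^2<0.019$, so $\|1-\hat P_{a_1}\|>0.688$. Therefore
\[
q<\frac{0.32+0.5}{0.688}\,\|P_2\|<0.78f_2^2<0.023 .
\]
It follows that $f_1^2=(1-q)\varphi(a_1)$ lies between $f_2^2/2.05$ and $f_2^2$, and that $r=q/f_1^2<1.6$. $\Box$

\medskip
The ratio $f_2/f_3$ in this result is one to three times $|V_{cb}|$, which is the size expected if that mixing angle has a geometrical origin. An explicit solution with $c_3=0$ and $r=0.16$ is given in Appendix \ref{appB}.

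\head{Result 3 (no brane term)}
{\it Suppose that no doublet has a brane term.

(a) If $-1/2\le c_i\le3/4$ for all $i$, the four coefficients $C_1$ vanish together only for $c_1=c_2=c_3$.

(b) For $c_2,c_3$ as in Result 2, there is a unique $c_1\in(c_3,c_2)$ satisfying (\ref{condI}), and it obeys (\ref{window}). With the couplings (\ref{quarks}), the only non-zero coefficient is $C_1^D$. The ratio $C_1^D/\lambda_d^2$ is real, and the KK gluon contribution obeys}
\begin{equation}
|C_1^D|\le\frac{g_s^2L}{36M^2}\,|\lambda_b|^2\sin^2\gamma .
\label{residual}
\end{equation}

\noindent{\it Proof.} We first show that for all $a_i\in[-1/2,2]$,
\begin{equation}
|\ip{A}{B}|\ge\tfrac12\,\|A\|\,\|B\| .
\label{sixty}
\end{equation}
A function $F\ge0$ of several real variables is called multivariate totally positive if $F(x\vee x')F(x\wedge x')\ge F(x)F(x')$, where $\vee$ and $\wedge$ are the componentwise maximum and minimum. This property is preserved by products and by integration over some of the variables \cite{KR}.

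By (\ref{tangent}), $\Gamma(a,b)=\ip{T_a}{T_b}$ is the integral of a product of factors of the following types: functions of one variable, indicators of $\tau_1\le\tau$ or $\tau\le\tau_2$, the positive part of $\tau_2-\tau_1$, and exponentials $e^{(-a)\tau_j}$ or $e^{(-b)\tau_j}$. Each has the property in the variables $-a$, $-b$ and the $\tau$'s. Hence $\Gamma(a,b)\Gamma(b,b')\ge\Gamma(a,b')\Gamma(b,b)$ for $a\le b\le b'$, that is,
\[
\cos\angle(T_a,T_{b'})\le\cos\angle(T_a,T_b)\,\cos\angle(T_b,T_{b'}) .
\]
The cosine is therefore smallest for the end points $-1/2$ and $2$. Up to positive factors and corrections of order $\sqrt w$,
\[
T_{2}\propto\tau e^{-2\tau},\qquad T_{-1/2}\propto(1-\tau/L)\,e^{\tau/2}-1 .
\]
Integration with the measure $t\,dt=e^{-2\tau}d\tau$ gives
\begin{equation}
\cos\angle(T_{-1/2},T_2)=\frac{\sqrt{108}\,\big(\frac4{49}-\frac1{16}-\frac{16}{343L}\big)}{\sqrt{\frac16-\frac{10}{9L}+\frac2{L^2}}}=0.502 .
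\end{equation}
Thus $\Gamma(a,b)\ge\frac12\|T_a\|\|T_b\|$ throughout the range. Now $A=\int_{a_2}^{a_1}T_a\,da$ and $B=\int_{a_2}^{a_3}T_b\,db$. Integrating over $a$ and $b$ and using the triangle inequality gives (\ref{sixty}).

For (a), conditions (\ref{condI}) and (\ref{condII}) with $B\ne0$ would require $\cos\angle(A,B)=\cos\gamma\in(0,\frac12)$. This contradicts (\ref{sixty}), so Result 1 leaves only the universal case.

For (b), $\ip{A}{B}$ increases strictly from $0$ to $\|B\|^2$ as $a_1$ goes from $a_2$ to $a_3$. So (\ref{condI}) has a unique solution. There, the Cauchy-Schwarz inequality and (\ref{sixty}) give $\eta\cos\gamma\,\|B\|\le\|A\|<\eta\|B\|$. Inserting this in (\ref{CD}), with $\|B\|^2\le\|\hat P_{a=2}\|^2=1/6$, yields (\ref{residual}).

Finally, $f_1>f_2$, and (\ref{sizes}) gives $\|P_1\|<1.32\|P_2\|$. At the value $a'$ where $\varphi(a')=2f_2^2$ we have $a'<0.058$, so $\|p_{a'}\|>0.479$ and $\|\hat P_{a'}\|>1.47\|P_2\|$. Hence $a_1<a'$, which proves (\ref{window}). $\Box$

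\subsection{Comparison with experimental limits}

The numbers below use the central values of Appendix \ref{appA}.

\head{$D^0-\bar D^0$ mixing}
The analysis of \cite{ETM} gives, at $95\%$ probability,
\begin{equation}
{\rm Im}\,C_1^D\in[-0.9,2.5]\times10^{-8}\TeV^{-2},\qquad {\rm Im}\,C_4^D\in[-2.7,8.0]\times10^{-10}\TeV^{-2}.
\label{Dlimits}
\end{equation}
Table \ref{tab:D} compares down-aligned structures. Its first row uses the estimate of \cite{GGNP} with a phase of order one. Its second row follows from (\ref{CD}) with $A=0$, for $c_2=0.56$ and $c_3=0$. This is the structure with degenerate light doublets, in the favourable case of no right-handed mixing.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Structure & CP-violating coefficient $\times\,m_{KK}^2$ & Limit on $m_{KK}$\\ \hline
Anarchic up sector & $|{\rm Im}\,C_4^D|\sim2.2\times10^{-7}/Y_*^2$ & $\sim17\TeV/Y_*$\\
Degenerate light doublets & $|{\rm Im}\,C_1^D|=5.3\times10^{-8}$ & $1.5$ or $2.4\TeV$\\
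Results 2 and 3(b) & $0$ & none
\end{tabular}
\caption{Tree-level dimension-six limits from (\ref{Dlimits}). The two values in the second row correspond to the two ends of the allowed interval.}
\label{tab:D}
\end{table}

For Result 2 the CP-conserving part vanishes too. For Result 3(b), Eq.~(\ref{residual}) gives $|C_1^D|\le1.2\times10^{-7}/m_{KK}^2$. At $m_{KK}=1\TeV$ this is below the limit $5.7\times10^{-7}\TeV^{-2}$ of \cite{GGNP}, even if that limit is divided by three to follow the smaller present value of $\Delta m_D$.

\head{$K$, $B$ and lepton processes}
All bulk masses, the brane term, $Y^d$ and $Y^l$ are diagonal in one basis. The interactions of down-type quarks and charged leptons with neutral bosons therefore conserve each of their six flavour numbers. This holds to all orders in $v/M$ and includes mixing with KK fermions. No diagram containing only neutral bosons, at tree or loop level, contributes to $K$ or $B_{d,s}$ mixing, $K_L\to l\bar l$, $K\to\pi\nu\bar\nu$ or $b\to s\gamma$. The same is true of $\mu-e$ conversion and of flavour changing decays $l\to3l'$, $l\to l'\gamma$ and $Z^0\to l\bar l'$.

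\head{Up-type decays}
Transitions with $\Delta F=1$ are linear in $P^L_{\alpha\beta}$ and survive. Write the $Z^0$ couplings as $(g/\cos\theta_W)\,g^{L,R}_{\alpha\beta}$. For the SM bulk gauge group, the leading-order expressions of \cite{Casa}, written in terms of the profiles and specialized to (\ref{masses}), give for $\alpha\ne\beta$
\begin{align}
g^L_{\alpha\beta}&=-\Big(\frac12-\frac23\sin^2\theta_W\Big)\frac{m_Z^2L}{M^2}\,\Big\langle1+\frac{\ln t}L,\,P^L_{\alpha\beta}\Big\rangle,\\
g^R_{\alpha\beta}&=\frac{m_\alpha m_\beta}{2M^2}\sum_i\frac{V_{\alpha i}V^*_{\beta i}}{f_i^2}\int_w^1t^{2c_i}(1-P_i)^2\,dt .
\end{align}
At the point of Appendix \ref{appB}, in units of $(1\TeV/m_{KK})^2$, we find $|g^L_{ct}|\simeq4\times10^{-3}$, $|g^R_{ct}|\simeq2\times10^{-3}$ and $|g^L_{uc}|<1.6\times10^{-5}$. Thus
\begin{equation}
{\rm BR}(t\to cZ^0)\simeq1.84\,\big(|g^L_{ct}|^2+|g^R_{ct}|^2\big)\simeq3\times10^{-5}\,(1\TeV/m_{KK})^4 ,
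\end{equation}
to be compared with the limit $1.2\times10^{-4}$ \cite{ATLAS}. The dimension-eight contribution of $Z^0$ exchange to $|C_1^D|$ is $|g^L_{uc}|^2/v^2<0.9\times10^{-8}\,(1\TeV/m_{KK})^4\TeV^{-2}$. It is within (\ref{Dlimits}) at 1 TeV.

\section{Other constraints}
\label{other}

\subsection{Electroweak data and direct searches}

Electroweak precision data and LHC resonance searches require KK masses of several TeV or more, even with a custodial symmetry \cite{ADMS,RR}. We use $m_{KK}=1\TeV$ only as a reference for flavour effects, as in \cite{MS}, and do not claim that this mass is allowed. By Section \ref{origin}, the cancellation persists in custodial extensions with one bulk multiplet per quark doublet.

\subsection{Tuning and radiative corrections}

No symmetry enforces the up-sector texture (\ref{quarks}) or conditions (\ref{condI}), (\ref{condII}). The sensitivity to the two conditions is moderate. At a solution, the real and imaginary parts of $A-zB$ are orthogonal and both have norm $\eta\sin\gamma\,\|B\|$. To first order, a change $\delta A$ therefore gives
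\begin{equation}
\frac{|C_1^D|}{|C_1^D|_{A=0}}\le\frac{2\sin\gamma\,\|\delta A\|}{\eta\|B\|}.
\end{equation}
At the point of Appendix \ref{appB}, a tenfold suppression survives an error of $4\%$ on $r$, or of $7\%$ on the splitting $c_1-c_2$.

The cancellation also involves high levels. Since $\ip{e_n}{1}^2\simeq2/(\pi n)^2$, the levels above $N$ supply a fraction of about $0.7/N$ of $\|A\|^2$ at that point. This part is sensitive to the cutoff, and it shifts the CP-conserving condition (\ref{condII}).

QCD running preserves a vanishing set of $\Delta F=2$ coefficients. Loops with charged bosons do not. They generate box and dipole amplitudes, as well as misaligned brane terms \cite{CFW2}. We have not computed these effects or radion exchange, and they may give limits of their own.

\section{Non-renormalizable operators}
\label{NR}

Bulk four-fermion operators suppressed by the 5-dimensional gravity scale are a further source of FCNC. In our notation, and for unit coefficients, the effective scale derived in \cite{MS} becomes
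\begin{equation}
\frac1{\Lambda_{ijkl}^2}\simeq\frac{f_if_jf_kf_l}{2(4-c_i-c_j-c_k-c_l)\,M_\star^2},\qquad M_\star=wM_{Pl}=39.2\TeV ,
\end{equation}
where the indices now run over all fermion species. Table \ref{tab:NR} evaluates it at the point of Appendix \ref{appB}. These are estimates: the coefficients are unknown, and the rotation to the up mass basis brings factors of order one. All scales exceed the quoted limits, although the left-handed $K$ and $B_d$ entries do so only by a factor of about two. At fixed $f_2/f_3$, these two scales grow roughly as $1/f_3^2$ for a less composite top doublet.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Process (chirality) & $\Lambda$ [TeV] & Lower limit [TeV]\\ \hline
$K$ mixing (LL) & $3\times10^4$ & $1.6\times10^4$ \cite{INP}\\
$K$ mixing (LR) & $2\times10^6$ & $3.2\times10^5$ \cite{INP}\\
$D$ mixing (LL) & $3\times10^4$ & $6.3\times10^3$ \cite{ETM}\\
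$D$ mixing (LR) & $1\times10^6$ & $3.5\times10^4$ \cite{ETM}\\
$B_d$ mixing (LL) & $2\times10^3$ & $9.3\times10^2$ \cite{INP}\\
$B_s$ mixing (LL) & $2\times10^3$ & $1.1\times10^2$ \cite{INP}\\
$\mu\to3e$ (LL) & $3\times10^4$ & $2.6\times10^3$ \cite{MS}
\end{tabular}
\caption{Estimated suppression scales of four-fermion operators.}
\label{tab:NR}
\end{table}

\section{Conclusion}
\label{conclu}

There are exactly two ways for the KK gauge towers to induce no tree-level dimension-six mixing of neutral mesons through the quark doublets. One is the known choice of universal doublets. The other is down alignment, with three doublet profiles that reproduce the shape of the $uc$ unitarity triangle. It requires more than one KK level.

We have shown that the second way is realized in the RS model with one brane kinetic term, for every top doublet location $-1/2\le c_3\le1/2$. These realizations reproduce all masses, mixings and CP phases with geometrical mass hierarchies. Without the brane term, the profiles in the range considered cannot open an angle as large as $\gamma$, but the CP-violating amplitude can still be removed.

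Tree-level $D^0-\bar D^0$ mixing is therefore not an unavoidable consequence of separating the top doublet from the light ones. In the realizations found here, the tree-level flavour signals at dimension six are confined to up-type transitions with $\Delta F=1$, such as $t\to cZ^0$.

\appendix
\numberwithin{equation}{section}

\section{Experimental data}
\label{appA}

The proofs use only the unitarity of $V$ and
\begin{equation}
\begin{gathered}
0.22\le|V_{us}|,|V_{cd}|\le0.23,\qquad |V_{cb}|,|V_{ts}|\le0.044,\qquad |V_{ub}|\le0.004,\qquad |V_{td}|\le0.01,\\
0<\eta\le8\times10^{-4},\qquad 60^\circ<\gamma<90^\circ .
\end{gathered}
\label{box}
\end{equation}
This range contains the global fit of \cite{PDG}, whose central values are
\begin{equation}
|V|=\begin{pmatrix}0.97435&0.22501&0.003732\\0.22487&0.97349&0.04183\\0.00858&0.04111&0.99912\end{pmatrix},\qquad
\gamma=65.7^\circ,\qquad \eta=7.125\times10^{-4}.
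\end{equation}
For the examples we take $g_s^2=1.11$ and the running masses at 1 TeV \cite{XZZ}, in GeV:
\begin{equation}
\begin{gathered}
m_{u,c,t}=(0.0011,\ 0.532,\ 150.7),\qquad m_{d,s,b}=(0.0025,\ 0.047,\ 2.43),\\
m_{e,\mu,\tau}=(0.000496,\ 0.1047,\ 1.780).
\end{gathered}
\end{equation}
For the neutrinos we choose the masses $(0.005,\,0.010,\,0.050)$ eV.

\section{A point of parameter space}
\label{appB}

Take
\begin{equation}
c_1=0.56225,\qquad c_2=0.56,\qquad c_3=0,\qquad r=0.1614 .
\end{equation}
With $L=10.11\pi$, Eq.~(\ref{profile}) gives $f_1^2=2.43261\times10^{-3}$, $f_2^2=2.71415\times10^{-3}$, $f_3^2=1$ and $q=3.926\times10^{-4}$. Then
\[
A=q+f_1^2\,p_{-0.1245}-f_2^2\,p_{-0.12},\qquad B=(1-t)-f_2^2\,p_{-0.12}.
\]
The integrals (\ref{integrals}) yield
\begin{equation}
\|B\|^2=0.08252,\qquad \ip{A}{B}=2.42\times10^{-5},\qquad \|A\|^2=4.19\times10^{-8}.
\end{equation}
The required values are $\eta\cos\gamma\,\|B\|^2=2.42\times10^{-5}$ and $\eta^2\|B\|^2=4.19\times10^{-8}$. Both conditions hold to the digits shown.

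For $Y_*=2$ and a common lepton doublet parameter $c^L=0.56$, Eqs.~(\ref{quarks}) and (\ref{leptons}) give $N_{u,c,t}=(20.22,\,19.23,\,1.285)$ and
\begin{equation}
\begin{aligned}
c^u&=(0.796,\ 0.583,\ 0.345), & c^d&=(0.768,\ 0.671,\ 0.636),\\
c^l&=(0.824,\ 0.643,\ 0.532), & c^\nu&=(1.420,\ 1.398,\ 1.346).
\end{aligned}
\end{equation}
The moduli of the up Yukawa couplings are
\begin{equation}
\frac{|Y^u_{i\alpha}|}{Y_*}=\begin{pmatrix}0.977&0.237&0.135\\0.214&0.972&0.614\\0.0002&0.002&0.778\end{pmatrix},
\end{equation}
and their phases are those of $V^\dagger$. The singular values of $Y^u/Y_*$ are $0.61$, $1.00$ and $1.28$.

\begin{thebibliography}{99}
\bibitem{RS} L.~Randall and R.~Sundrum, hep-ph/9905221.
\bibitem{bulk} Y.~Grossman and M.~Neubert, hep-ph/9912408; T.~Gherghetta and A.~Pomarol, hep-ph/0003129; S.~J.~Huber and Q.~Shafi, hep-ph/0010195.
\bibitem{MS} G.~Moreau and J.~I.~Silva-Marcos, {\it Flavour physics of the RS model with KK masses reachable at LHC}, hep-ph/0602155.
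\bibitem{CFW1} C.~Cs\'aki, A.~Falkowski and A.~Weiler, arXiv:0804.1954.
\bibitem{Glioti} A.~Glioti, R.~Rattazzi, L.~Ricci and L.~Vecchi, arXiv:2402.09503.
\bibitem{Blanke} M.~Blanke, A.~J.~Buras, B.~Duling, S.~Gori and A.~Weiler, arXiv:0809.1073.
\bibitem{Santiago} J.~Santiago, arXiv:0806.1230.
\bibitem{BMN} M.~Bauer, R.~Malm and M.~Neubert, arXiv:1110.0471.
\bibitem{ADHS} K.~Agashe, P.~Du, S.~Hong and R.~Sundrum, arXiv:1608.00526.
\bibitem{GIM5} G.~Cacciapaglia et al., arXiv:0709.1714.
\bibitem{CFR} C.~Cheung, A.~L.~Fitzpatrick and L.~Randall, arXiv:0711.4421.
\bibitem{RW} M.~Redi and A.~Weiler, arXiv:1106.6357.
\bibitem{FPR} A.~L.~Fitzpatrick, G.~Perez and L.~Randall, arXiv:0710.1869.
\bibitem{CFW2} C.~Cs\'aki, A.~Falkowski and A.~Weiler, arXiv:0806.3757.
\bibitem{shining} C.~Cs\'aki, G.~Perez, Z.~Surujon and A.~Weiler, arXiv:0907.0474.
\bibitem{RR} L.~Randall and M.~Riojas, arXiv:2610.40967.
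\bibitem{BGNP} K.~Blum, Y.~Grossman, Y.~Nir and G.~Perez, arXiv:0903.2118.
\bibitem{GGNP} O.~Gedalia, Y.~Grossman, Y.~Nir and G.~Perez, arXiv:0906.1879.
\bibitem{tandem} A.~J.~Buras, arXiv:2302.01354.
\bibitem{BS} A.~J.~Buras and P.~Stangl, arXiv:2412.14254.
\bibitem{BKT} F.~del~Aguila, M.~P\'erez-Victoria and J.~Santiago, hep-th/0302023.
\bibitem{Casa} S.~Casagrande, F.~Goertz, U.~Haisch, M.~Neubert and T.~Pfoh, arXiv:0807.4937; M.~Bauer, S.~Casagrande, U.~Haisch and M.~Neubert, arXiv:0912.1625.
\bibitem{JS} C.~Jarlskog and R.~Stora, Phys.\ Lett.\ B 208 (1988) 268.
\bibitem{KR} S.~Karlin and Y.~Rinott, J.\ Multivariate Anal.\ 10 (1980) 467.
\bibitem{ETM} N.~Carrasco et al., arXiv:1403.7302.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2301.11605.
\bibitem{ADMS} K.~Agashe, A.~Delgado, M.~J.~May and R.~Sundrum, hep-ph/0308036.
\bibitem{INP} G.~Isidori, Y.~Nir and G.~Perez, arXiv:1002.0900.
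\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D 110 (2024) 030001.
\bibitem{XZZ} Z.-z.~Xing, H.~Zhang and S.~Zhou, arXiv:0712.1419.
\end{thebibliography}

\end{document}
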